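\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Schr\"odinger--Newton equations via truncation]{Schr\"odinger--Newton equations in dimension two via truncation of the logarithmic kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short existence proof for the planar Choquard equation
\[
(C)\quad -\Delta u+V(x)u=(K\ast F(x,u))f(x,u),\quad x\in\R^2,
\]
with logarithmic kernel $K$, periodic coefficients and a nonlinearity of critical exponential growth. Finite energy solutions were obtained by Cassani and Tarsi in a log-weighted Sobolev space. We truncate the kernel from below, pick one almost critical point in $H^1(\R^2)$ for each truncated energy, and pass to the limit once. No weighted space, symmetry or Hardy--Littlewood--Sobolev inequality is needed. Independently, a localization argument yields their weighted Pohozaev--Trudinger inequality with the sharp exponent $4\pi$.
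\end{abstract}

\maketitle

\section{Introduction}

\noindent Choquard equations are nonlocal equations of the form
\begin{equation}\label{choq}
-\Delta u+V(x)u=(G\ast F(u))f(u),\quad x\in\R^N,
\end{equation}
with $F'=f$ and $F(0)=0$. If $G$ is the Newton kernel, then $\phi=G\ast F(u)$ solves $-\Delta\phi=F(u)$ and \eqref{choq} becomes the Schr\"odinger--Newton system; see \cite{MV} for its physical origin and for the theory when $N\geq3$. In the plane $f$ may grow exponentially, while the Newton kernel
\[
K(x)=\frac1{2\pi}\log\frac1{|x|}
\]
is unbounded from below, so that the energy is not finite on all of $H^1(\R^2)$. Exponential growth with Riesz kernels is treated in \cite{ACTY,BV1}, and the logarithmic kernel with power nonlinearities in \cite{Stubbe,CW,BV2}. Cassani and Tarsi \cite{CT} handled both features by constructing a log-weighted Sobolev space on which the energy is of class $\mathcal C^1$; see \cite{BCT} for higher dimensions. Cassani, Du and Liu \cite{CDL} gave a second proof for constant coefficients. Following \cite{LRTZ}, they replace the kernel by $(|x|^{-\alpha}-1)/\alpha$, solve the approximating problems among radial functions, and then let $\alpha\to0$.

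\medskip

\noindent Our aim is a short proof of the existence theorem of \cite{CT}, periodic coefficients included. It concerns the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u+V(x)u=\big(K\ast F(x,u)\big)f(x,u)\quad\text{in }\R^2,\\
u\in H^1(\R^2),\quad u>0,
\end{cases}
\end{equation}
where the potential satisfies
\begin{itemize}
\item[$(V_1)$] $V\geq V_0$ for a constant $V_0>0$;
\item[$(V_2)$] $V$ is continuous and $\Z^2$-periodic.
\end{itemize}
Here $f(x,s)=c(x)f(s)$ and $F(x,s)=c(x)F(s)$, with $F(s)=\int_0^sf$ and with $c$ positive, continuous and $\Z^2$-periodic. The function $f$ vanishes on $(-\infty,0]$, is positive and differentiable on $(0,\infty)$, and satisfies
\begin{itemize}
\item[$(f_1)$] $f(s)=O(s)$ as $s\to0^+$, and $f(s)=O(s^pe^{4\pi s^2})$ as $s\to+\infty$ for some $p>0$;
\item[$(f_2)$] $Q(s):=F(s)f'(s)/f^2(s)$ satisfies $0<\delta\leq Q(s)\leq C$ for all $s>0$;
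\item[$(f_3)$] $Q(s)\to1$ as $s\to+\infty$;
\item[$(f_4)$] with $V_{1/2}:=\max_{|x|\leq1/2}V(x)$,
\[
\beta:=\liminf_{s\to+\infty}\frac{s^3f(0,s)F(0,s)}{e^{8\pi s^2}}>\mathcal V_0:=\inf_{0<\rho\leq1/2}\frac{e^{\rho^2V_{1/2}}}{e^2\pi^2\rho^4}\ .
\]
\end{itemize}

\noindent These hypotheses compare with the earlier ones as follows.
\begin{itemize}
\item $(V_1)$, $(V_2)$, $(f_2)$ and $(f_3)$ are those of \cite{CT}. In $(f_1)$ we have relaxed their requirement that $f(s)\asymp s^{q-1}$ near zero for some $q\geq2$.

\item $(f_4)$ is a condition of de Figueiredo--Miyagaki--Ruf type \cite{dFMR}. The threshold in \cite{CT} is $\mathcal V=\inf_{0<\rho\leq1/2}\pi^{-3}\rho^{-4}e^{\rho^2(V_{1/2}+d_q(\rho))}$ with an explicit $d_q>0$. Thus $\mathcal V_0\leq\pi e^{-2}\mathcal V<\mathcal V/2$.

\item In \cite{CT}, $(f_4)$ is written for $f(s)$ but applied to $f(x,s)$ near $x=0$, so that $c$ is tacitly normalized by $c(0)\geq1$. We have made this reading explicit. A normalization is needed for the threshold to have a meaning, since replacing $(c,f)$ by $(c/\lambda,\lambda f)$ does not change \eqref{P}. Without one, the level estimate of \cite{CT} is false (Remark \ref{rem-c}), and we claim nothing when $\beta\leq\mathcal V_0$.

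\item The hypotheses of \cite{CDL} imply ours with $\beta=+\infty$, in which case the size of $c$ is irrelevant.
\end{itemize}

\noindent Put $w(x)=\log(e+|x|)$. Let $H^1_w(\R^2)$ be the completion of $\mathcal C_c^\infty(\R^2)$ for the norm $\|u\|_w^2=\int(|\nabla u|^2+wu^2)\,dx$. For $q\geq2$, let $H^1L^q_w(\R^2)$ be the completion for the norm $\|u\|_{H^1}+\|u\|_{L^q(w\,dx)}$. We state the two results in the order of \cite{CT}. The second is the main one, and its proof does not use the first.

\begin{thm}\label{thmA}
One has $\int_{\R^2}(e^{\alpha u^2}-1)w\,dx<\infty$ for all $u\in H^1_w(\R^2)$ and $\alpha>0$, and
\begin{equation}\label{wM}
\sup_{\|u\|_w\leq1}\int_{\R^2}\big(e^{4\pi u^2}-1\big)w\,dx<\infty\ .
\end{equation}
The exponent $4\pi$ cannot be increased.
\end{thm}

\begin{thm}\label{thm1}
Under $(V_1)$--$(V_2)$ and $(f_1)$--$(f_4)$, problem \eqref{P} has a weak solution $u$ of finite energy, that is, with $\int(|K|\ast F(x,u))F(x,u)\,dx<\infty$. Moreover $u\in\mathcal C^1(\R^2)$,
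\[
0<u(x)\leq Ce^{-\sqrt{V_0}\,|x|},
\]
and $u$ belongs to $H^1_w(\R^2)$ and to $H^1L^q_w(\R^2)$ for every $q\geq2$.
\end{thm}

\begin{Rem}
In \cite{CT}, \eqref{wM} is proved with $2\pi$ in place of $4\pi$ by a change of variables, a method pursued in \cite{BCT,Ta}. The sharp value is conjectured in \cite{BCT}.
\end{Rem}

\subsection*{Overview}
We replace $K$ by $K_n=\max\{K,-n\}$. The resulting energies $I_n$ are of class $\mathcal C^1$ on $H^1(\R^2)$ and share one mountain pass path. We never solve the truncated problems: one almost critical point $u_n$ of each $I_n$ is enough. Three test functions then give compactness. The first, $F(u_n)/f(u_n)$, bounds $u_n$ and the nonlinear terms. The second, $u_n$, locates a ball carrying a fixed amount of $F(x,u_n)$. This mass makes the potential $K_n\ast F(x,u_n)$ negative far away, so the third, $u_n$ times a cut-off, controls the tails.

The truncation is due to Battaglia and Van Schaftingen \cite{BV2}, who solve each truncated problem for a pure power by constrained maximization. The test function $F/f$ and the critical level $1/2$ are due to Cassani and Tarsi \cite{CT}. The use of a local mass to bound the potential goes back to \cite{CW} and also appears in \cite{BV2}. The remaining devices are standard. Combined as below, they dispense with the weighted spaces, the Hardy--Littlewood--Sobolev inequalities, Lions' vanishing lemma and the auxiliary change of unknown used in \cite{CT}, and with the radial symmetry and the second limit used in \cite{CDL}.

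Section \ref{prelim} lists the results we quote, and Section \ref{log_p_t} proves Theorem \ref{thmA}. The proof of Theorem \ref{thm1} occupies Sections \ref{functional}--\ref{final}.

\section{Preliminaries}\label{prelim}

\noindent Integrals without a domain are over $\R^2$, $B_R$ is the disc of radius $R$ centred at $0$, and $\|\cdot\|_p$ is the $L^p$ norm. The constants $C$ never depend on $n$.

\begin{Prop}[Trudinger--Moser inequalities]\label{TM}
Let $u\in H^1(\R^2)$.
\begin{enumerate}
\item[(i)] $\int(e^{\alpha u^2}-1)\,dx<\infty$ for every $\alpha>0$.
\item[(ii)] If $\|\nabla u\|_2\leq1$ and $0<\alpha<4\pi$, then $\int(e^{\alpha u^2}-1)\,dx\leq C_\alpha\|u\|_2^2$.
\item[(iii)] If $\lambda>0$ and $\|\nabla u\|_2^2+\lambda\|u\|_2^2\leq E\leq1$, then $\int(e^{4\pi u^2}-1)\,dx\leq CE/\lambda$, with $C$ universal.
\end{enumerate}
\end{Prop}

\noindent For (i) and (ii) see \cite{Cao,doO,AT}. Statement (iii) with $\lambda=E=1$ is Ruf's inequality \cite{R}. The general case follows by a dilation and from $e^{t}-1\leq E(e^{t/E}-1)$.

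\begin{Prop}[Mountain pass theorem, {\cite[Theorem 1.15]{W}}]\label{MP}
Let $J$ be a $\mathcal C^1$ functional on a Hilbert space with $J(0)=0$. Suppose that $J\geq d>0$ on the sphere $\|u\|=\varrho$, and that $J(u_*)<0$ for some $u_*$ with $\|u_*\|>\varrho$. Then for each $\varepsilon>0$ there is $u$ such that
\[
d-\varepsilon\leq J(u)\leq\max_{0\leq t\leq1}J(tu_*)+\varepsilon,\qquad\|J'(u)\|\leq\varepsilon\ .
\]
\end{Prop}

\section{The log-mass weighted inequality}\label{log_p_t}

\noindent We localize to regions where the weight is almost constant. The trigonometric cut-off is borrowed from the IMS localization formula \cite[Section 3.1]{CFKS}.

\subsection{Proof of Theorem \ref{thmA}}
Let $\|u\|_w\leq1$. For integers $k\geq0$ set
\[
A_k=\{k\leq\log w<k+1\},\qquad S_k=\{k-1<\log w<k+2\},
\]
\[
\theta_k=\tfrac\pi2\min\big\{1,\operatorname{dist}(\log w,[k,k+1])\big\},\qquad v_k=u\cos\theta_k\ .
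\]
Then $v_k=u$ on $A_k$ and $v_k=0$ outside $S_k$. Since $|\nabla\log w|\leq1/e$, the Cauchy--Schwarz inequality gives
\[
|\nabla v_k|^2\leq|\nabla u|^2+u^2|\nabla\theta_k|^2\leq|\nabla u|^2+\tfrac12u^2.
\]
On $S_k$ we have $\frac12+\frac12e^{k-1}\leq w$, and therefore
\[
\|\nabla v_k\|_2^2+\tfrac12e^{k-1}\|v_k\|_2^2\leq E_k:=\int_{S_k}(|\nabla u|^2+wu^2)\,dx\leq1\ .
\]
By Proposition \ref{TM}(iii),
\[
\int_{A_k}(e^{4\pi u^2}-1)w\,dx\leq e^{k+1}\int(e^{4\pi v_k^2}-1)\,dx\leq CE_k\ .
\]
The sets $A_k$ cover the plane and $\sum_kE_k\leq3$, so \eqref{wM} follows.

Given any $u\in H^1_w$ and $\alpha>0$, choose $\varphi\in\mathcal C_c^\infty$ with $\alpha\|u-\varphi\|_w^2\leq4\pi$. Then $(e^{\alpha u^2}-1)w$ is integrable outside the support of $\varphi$ by \eqref{wM}, and on it by Proposition \ref{TM}(i). Finally, Moser's functions \cite{M} in $B_1$ have unit Dirichlet norm and tend to zero in $L^2$, so they rule out any exponent larger than $4\pi$. \qed

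\section{The functional framework}\label{functional}

\noindent We equip $H^1=H^1(\R^2)$ with the norm $\|u\|^2=\int(|\nabla u|^2+Vu^2)\,dx$. Write $K=K^+-K^-$ and, for integers $n\geq1$,
\[
K_n^-=\min\{K^-,n\},\qquad K_n=K^+-K_n^-.
\]
The function $K^+$ vanishes outside $B_1$ and lies in $L^p$ for every $1\leq p<\infty$. The truncated energies are
\[
I_n(u)=\frac12\|u\|^2-\frac12\int\big(K_n\ast F(x,u)\big)F(x,u)\,dx\ .
\]
Both $I_n$ and $\|\cdot\|$ are invariant under translations by $\Z^2$.

\begin{lem}\label{lem-C1}
Each $I_n$ is of class $\mathcal C^1$ on $H^1$, with
\[
I_n'(u)v=\int(\nabla u\cdot\nabla v+Vuv)\,dx-\int\big(K_n\ast F(x,u)\big)f(x,u)v\,dx\ .
\]
There is $\varrho>0$, independent of $n$, such that $I_n(u)\geq\frac14\|u\|^2$ for $\|u\|\leq\varrho$.
\end{lem}

\begin{proof}
By $(f_1)$, $f(x,s)^2+f(x,s)^4\leq C(e^{17\pi s^2}-1)$. If $u_k\to u$ in $H^1$, then along a subsequence $u_k\to u$ a.e.\ and $|u_k|\leq|u|+\sum_j|u_j-u|\in H^1$. By Proposition \ref{TM}(i) and dominated convergence, $u\mapsto f(x,u)$ is thus continuous from $H^1$ to $L^2\cap L^4$. Since $H^1\hookrightarrow L^2\cap L^4$, H\"older's inequality shows that $u\mapsto F(x,u)$ is $\mathcal C^1$ from $H^1$ to $L^1\cap L^2$, with derivative $v\mapsto f(x,u)v$. The symmetric bilinear form with kernel $K_n\in L^1+L^\infty$ is bounded on $L^1\cap L^2$, and the first claim follows.

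The map $u\mapsto F(x,u)$ and its derivative vanish at $0$, so $\|F(x,u)\|_2=o(\|u\|)$ as $u\to0$. The second claim then follows from
\[
2I_n(u)\geq\|u\|^2-\|K^+\|_1\|F(x,u)\|_2^2\ .\qedhere
\]
\end{proof}

\noindent By $(f_2)$, $f$ is increasing, so $F$ is convex and $0\leq F(s)\leq sf(s)$. Put $h(s)=F(s)/f(s)$ for $s>0$, and set $h(s)=0$, $Q(s)=1$ for $s\leq0$. Then $h$ is continuous and $h'=1-Q$ away from $0$. Hence $h$ is Lipschitz and $0\leq h(s)\leq(1-\delta)s$ for $s\geq0$. By the chain rule \cite[Theorem 2.1.11]{Z}, $h(u)\in H^1$ and $\|h(u)\|\leq C\|u\|$. Since $f(x,u)h(u)=F(x,u)$, the nonlocal terms cancel in
\begin{equation}\label{key}
2I_n(u)-I_n'(u)h(u)=\int\Big[Q(u)|\nabla u|^2+Vu\big(u-h(u)\big)\Big]dx\ .
\end{equation}
Both terms of the integrand are nonnegative, and the integral lies between $\delta\|u\|^2$ and $C\|u\|^2$.

\section{The variational framework}\label{variational}

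\noindent If $u$ is supported in $\overline B_{1/2}$, only the values $K_n(x-y)=K(x-y)\geq0$ enter $I_n(u)$. In this case $I_n(u)$ does not depend on $n$, and we denote it by $I(u)$.

\begin{lem}\label{lem-level}
There is $W\in H^1$, supported in $\overline B_{1/2}$, such that $I(tW)\to-\infty$ as $t\to+\infty$ and
\[
m:=\max_{t\geq0}I(tW)<\frac12\ .
\]
\end{lem}

\begin{proof}
By $(f_4)$ we can fix $\rho\in(0,1/2]$ and $0<\beta'<\beta$ such that
\begin{equation}\label{ab}
a:=\tfrac14\rho^2V_{1/2}\quad\text{and}\quad b:=e\pi^2\rho^4\beta'\quad\text{satisfy}\quad 4a<1+\log b\ .
\end{equation}
Integrating $(F^2)'=2fF$ and using the continuity of $c$, we find $r_0,s_0>0$ with
\begin{equation}\label{lowF}
\Big(\inf_{B_{r_0}}c\Big)^2F(s)^2\geq\frac{\beta'}{8\pi}\,\frac{e^{8\pi s^2}}{s^4}\qquad\text{for }s\geq s_0\ .
\end{equation}
For large $\ell$ let $r=\rho e^{1/4-\ell}$ and
\[
W(x)=\begin{cases}
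\log(\rho/r)+\frac12\big(1-|x|^2/r^2\big),&|x|\leq r,\\
\log_+(\rho/|x|),&|x|\geq r.
\end{cases}
\]
The mean of $W$ over $B_r$ is $\ell$, and $\|\nabla W\|_2^2=2\pi\ell$. Also $0\leq W\leq\log_+(\rho/|x|)$, so $\|W\|_2^2\leq\pi\rho^2/2$. Hence $\|W\|^2\leq2\pi(\ell+a)$.

Write the points of the ray as $u=sW/\ell$ with $s\geq0$, and define $\tau$ by $2\pi s^2=\ell+\tau$. Then
\[
\|u\|^2\leq(\ell+\tau)(\ell+a)/\ell^2.
\]
If $\tau\leq-a$, this already gives $2I(u)<1$. Let $\tau\geq-a$, and take $\ell$ so large that $r\leq r_0$ and $\ell-a\geq2\pi s_0^2$. We have $2\pi K(x-y)\geq\log\frac1{2r}\geq\ell-\frac14$ for $x,y\in B_r$, while $\int_{B_r}F(u)\,dx\geq\pi r^2F(s)$ by Jensen's inequality. So \eqref{lowF} yields
\[
\int\big(K\ast F(x,u)\big)F(x,u)\,dx\geq\frac{\ell-\frac14}{2\pi}\,\pi^2r^4\,\frac{\beta'}{8\pi}\,\frac{e^{8\pi s^2}}{s^4}=\frac b4\,\frac{\ell-\frac14}{(\ell+\tau)^2}\,e^{4\tau},
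\]
and consequently
\[
\ell\big(2I(u)-1\big)\leq\psi_\ell(\tau):=\tau+a+\frac{a\tau}\ell-\frac b4\,\frac{\ell(\ell-\frac14)}{(\ell+\tau)^2}\,e^{4\tau}.
\]
For $\tau\geq0$ and $\ell\geq1$ we have $\psi_\ell(\tau)\leq(1+a)(1+\tau)-\frac b8(1+\tau)^{-2}e^{4\tau}$. Thus $\psi_\ell(\tau)\to-\infty$ as $\tau\to+\infty$, uniformly in $\ell$. On bounded intervals, as $\ell\to\infty$, $\psi_\ell$ converges uniformly to $\tau+a-\frac b4e^{4\tau}$. The maximum of this function is $a-\frac14(1+\log b)$, which is negative by \eqref{ab}. Hence $\psi_\ell<0$ on $[-a,\infty)$ for large $\ell$, and any such $\ell$ proves the lemma.
\end{proof}

\noindent Fix $u_*=tW$ with $I(u_*)<0$; by Lemma \ref{lem-C1}, $\|u_*\|>\varrho$. Applying Proposition \ref{MP} to $I_n$ with $\varepsilon=1/n$, we obtain $u_n\in H^1$ such that
\begin{equation}\label{PS}
\frac{\varrho^2}4-\frac1n\leq I_n(u_n)\leq m+\frac1n,\qquad\|I_n'(u_n)\|\leq\frac1n\ .
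\end{equation}

\begin{Rem}\label{rem-c}
This remark is not used below. It shows that the bound $1/2$ for the mountain pass level, \cite[Lemma 5.2]{CT}, fails if $(f_4)$ is imposed on $f(s)$ regardless of $c$. Take $V\equiv1$, $c\equiv\varepsilon$ and $F(s)=As^{-2}(e^{4\pi s^2}-1-4\pi s^2)$ for $s>0$. The function $Q$ is positive and continuous, with limits $1/2$ at zero and $1$ at infinity. So $(f_1)$--$(f_3)$ hold, $f(s)\asymp s$ near zero, and $s^3f(s)F(s)e^{-8\pi s^2}\to8\pi A^2$. Fix $A$ with $8\pi A^2>\mathcal V$.

Suppose that $N(u):=\|\nabla u\|_2^2+\frac12\|u\|_2^2\leq1$. The inequality
\[
\int\frac{e^{4\pi u^2}-1}{(1+|u|)^2}\,dx\leq C\|u\|_2^2\qquad(\|\nabla u\|_2\leq1)
\]
of \cite[Proposition 1.4]{IMN} gives $\|F(u)\|_1\leq C\|u\|_2^2$. From $\xi\eta\leq e^\xi-1+\eta\log(1+\eta)$ for $\xi,\eta\geq0$ and Proposition \ref{TM}(iii) we get
\[
2\pi K^+\ast F(u)\leq\pi+C\int(e^{4\pi u^2}-1)\,dx\leq C\ .
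\]
The untruncated energy is therefore at least $\frac12(\|u\|^2-C\varepsilon^2\|u\|_2^2)\geq\frac12N(u)$ when $\varepsilon$ is small. So every path from $0$ to a point of negative energy meets $\{N=1\}$, where the energy is at least $1/2$.
\end{Rem}

\section{Properties of the almost critical sequence}\label{PS_sec}

\noindent Let $u_n$ satisfy \eqref{PS}; we discard finitely many terms whenever convenient. Set
\[
F_n=F(x,u_n),\qquad g_n=f(x,u_n)u_n,\qquad\phi_n=K_n\ast F_n,
\]
so that $0\leq F_n\leq g_n$ and, for all $v\in H^1$,
\begin{equation}\label{eqn}
\Big|\int(\nabla u_n\cdot\nabla v+Vu_nv)\,dx-\int\phi_nf(x,u_n)v\,dx\Big|\leq\frac{\|v\|}n\ .
\end{equation}

\begin{lem}\label{lem-bdd}
One has $1/C\leq\|u_n\|\leq C$, and $g_n$ is bounded in $L^1\cap L^\gamma$ for some $\gamma>1$.
\end{lem}

\begin{proof}
By \eqref{key}, the quantity $2I_n(u_n)+O(\|u_n\|/n)$ lies between $\delta\|u_n\|^2$ and $C\|u_n\|^2$. Together with \eqref{PS}, this gives both bounds on $\|u_n\|$. Using \eqref{key} again,
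\[
\int Q(u_n)|\nabla u_n|^2\,dx\leq2m+o(1)\ .
\]
Fix $\theta\in(2m,1)$ and, by $(f_3)$, $T>0$ with $\inf_{s\geq T}Q(s)>2m/\theta$. Then $v_n=(u_n-T)_+$ satisfies $\|\nabla v_n\|_2^2\leq\theta$ for large $n$. Choose $\gamma>1$ and $\alpha$ with $4\pi\gamma<\alpha<4\pi/\theta$. By $(f_1)$,
\[
g_n+g_n^\gamma\leq Cu_n^2+C\big(e^{\alpha v_n^2}-1\big)\ .
\]
The right-hand side is bounded in $L^1$, by Proposition \ref{TM}(ii) applied to $v_n/\sqrt\theta$ with the exponent $\alpha\theta<4\pi$.
\end{proof}

\noindent From now on we fix $\sigma\in(1,\gamma)$, with conjugate exponent $\sigma'$. H\"older's inequality gives, for all $x$ and $n$,
\begin{equation}\label{plus}
(K^+\ast F_n)(x)\leq\|K^+\|_{\sigma'}\|F_n\|_{L^\sigma(x+B_1)}\leq M
\end{equation}
with a constant $M$.

\begin{lem}\label{lem-mass}
After translating each $u_n$ by a vector of $\Z^2$, we have $\int_{B_2}F_n\,dx\geq\kappa$ for some $\kappa>0$.
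\end{lem}

\begin{proof}
Taking $v=u_n$ in \eqref{eqn},
\[
\|u_n\|^2\leq\int(K^+\ast F_n)g_n\,dx+o(1)\leq C\sup_{\R^2}(K^+\ast F_n)+o(1)\ .
\]
Hence there are points $x_n$ with $(K^+\ast F_n)(x_n)\geq1/C$. After a translation, which preserves \eqref{PS}, we have $|x_n|\leq1$. Then $\|F_n\|_{L^\sigma(B_2)}\geq1/C$ by \eqref{plus}. Since $F_n$ is bounded in $L^\gamma$, the claim follows by interpolation between $L^1$ and $L^\gamma$.
\end{proof}

\noindent We keep this translated sequence. The next estimate prevents a small and distant portion of $F_n$ from contributing to the limit of the potentials.

\begin{lem}\label{lem-tail}
There is $R_0\geq4$ such that $\phi_n\leq0$ outside $B_{R_0}$ for large $n$, and
\begin{equation}\label{tail}
\limsup_{n\to\infty}\int_{|x|>2R}K_n^-F_n\,dx\leq\frac CR\qquad\text{for all }R\geq R_0,
\end{equation}
with $C$ independent of $R$.
\end{lem}

\begin{proof}
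If $|x|\geq4$ and $|y|\leq2$, then $|x-y|\geq\sqrt{|x|}$, and so $K_n^-(x-y)\geq\frac12K_n^-(x)$. By \eqref{plus} and Lemma \ref{lem-mass},
\[
\phi_n(x)\leq M-\frac\kappa2K_n^-(x)\leq-\frac\kappa4K_n^-(x)\qquad\text{for }|x|\geq R_0,
\]
provided that $n\geq4M/\kappa$ and that $R_0\geq4$ satisfies $\log R_0\geq8\pi M/\kappa$. Now let $\zeta=\min\{1,(|x|/R-1)_+\}$ and take $v=\zeta u_n$ in \eqref{eqn}. Dropping the nonnegative term $\int\zeta(|\nabla u_n|^2+Vu_n^2)\,dx$, we get
\[
\frac\kappa4\int_{|x|>2R}K_n^-F_n\,dx\leq-\int\zeta\phi_ng_n\,dx\leq\int|u_n||\nabla u_n||\nabla\zeta|\,dx+o(1)\leq\frac CR+o(1)\ .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{final}

\noindent\textbf{Step 1: the limit solves the equation.} Along a subsequence, $u_n\to u$ weakly in $H^1$ and a.e. Taking $v=\min\{u_n,0\}$ in \eqref{eqn} gives $\|\min\{u_n,0\}\|\to0$, so $u\geq0$. The functions $F_n\leq g_n$ and $f(x,u_n)\leq C+g_n$ are bounded in $L^\gamma_{loc}$. By Vitali's theorem,
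\begin{equation}\label{vitali}
F_n\to F(x,u)\quad\text{and}\quad f(x,u_n)\to f(x,u)\qquad\text{in }L^\sigma_{loc}\ .
\end{equation}
In particular $u\neq0$, by Lemma \ref{lem-mass}. Fatou's lemma and \eqref{tail} give
\[
\int_{|x|>2R}K^-F(x,u)\,dx\leq\frac CR\qquad\text{for }R\geq R_0\ .
\]

Let $R\geq R_0$ and $|x|\leq R$. If $|y|>2R$, then $1\leq|x-y|\leq|y|^2$, whence $|K_n(x-y)|\leq2K_n^-(y)$ and $|K(x-y)|\leq2K^-(y)$. If $|y|\leq2R$, then $K_n(x-y)=K(x-y)$ as soon as $2\pi n\geq\log(3R)$. Therefore $\phi:=K\ast F(x,u)$ is well defined and locally bounded, and for large $n$
\begin{multline*}
\sup_{B_R}|\phi_n-\phi|\leq\|K\|_{L^{\sigma'}(B_{3R})}\|F_n-F(\cdot,u)\|_{L^\sigma(B_{2R})}\\
+2\int_{|y|>2R}\big(K_n^-F_n+K^-F(y,u)\big)\,dy\leq o(1)+\frac CR\ .
\end{multline*}
Since $R$ is arbitrarily large, $\phi_n\to\phi$ locally uniformly. By \eqref{vitali} we can now pass to the limit in \eqref{eqn} for $v\in\mathcal C_c^\infty$, and obtain
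\begin{equation}\label{limit}
-\Delta u+Vu=\phi f(x,u)\qquad\text{in }\mathcal D'(\R^2)\ .
\end{equation}
Moreover $\phi\leq0$ outside $B_{R_0}$, by Lemma \ref{lem-tail}.

\medskip

\noindent\textbf{Step 2: positivity, decay and finite energy.} The proof of Lemma \ref{lem-C1} shows that $f(x,u)\in L^4$. Hence $\Delta u\in L^4_{loc}$ and $u\in W^{2,4}_{loc}\subset\mathcal C^1$. By $(f_1)$, on each ball $u$ satisfies $-\Delta u+\Lambda u\geq0$ for some constant $\Lambda>0$. The strong maximum principle \cite[Theorem 8.19]{GT} gives $u>0$.

In $\Omega=\{|x|>R_0\}$ we have $-\Delta u+V_0u\leq0$, whereas $z=Ae^{-\sqrt{V_0}|x|}$ satisfies $-\Delta z+V_0z\geq0$. Choose $A$ such that $z>u$ on $\partial\Omega$. Testing the difference of these inequalities with $(u-z)_+\in H^1_0(\Omega)$ gives $u\leq z$ in $\Omega$.

Thus $u$, $f(x,u)$ and $F(x,u)$ are bounded and decay exponentially. Since $\log_+|x-y|\leq w(x)+w(y)$, it follows that $|K|\ast F(x,u)\leq Cw$. So the energy is finite, and $\phi f(x,u)\in L^2$, which makes \eqref{limit} valid for all test functions in $H^1$. Finally $\int u^qw\,dx<\infty$ for every $q\geq2$, and cutting off and mollifying $u$ shows that it belongs to $H^1_w(\R^2)$ and to $H^1L^q_w(\R^2)$. \qed

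\begin{thebibliography}{99}

\bibitem{AT} S.~Adachi and K.~Tanaka, \emph{Trudinger type inequalities in $\R^N$ and their best exponents}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2051--2057.

\bibitem{ACTY} C.~O.~Alves, D.~Cassani, C.~Tarsi and M.~Yang, \emph{Existence and concentration of ground state solutions for a critical nonlocal Schr\"odinger equation in $\R^2$}, J. Differential Equations \textbf{261} (2016), 1933--1972.

\bibitem{BV1} L.~Battaglia and J.~Van Schaftingen, \emph{Existence of groundstates for a class of nonlinear Choquard equations in the plane}, Adv. Nonlinear Stud. \textbf{17} (2017), 581--594.

\bibitem{BV2} L.~Battaglia and J.~Van Schaftingen, \emph{Groundstates of the Choquard equations with a sign-changing self-interaction potential}, Z. Angew. Math. Phys. \textbf{69} (2018), Paper No.~86; arXiv:1710.04406.

\bibitem{BCT} C.~Bucur, D.~Cassani and C.~Tarsi, \emph{Quasilinear logarithmic Choquard equations with exponential growth in $\R^N$}, J. Differential Equations \textbf{328} (2022), 261--294; arXiv:2201.00159.

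\bibitem{Cao} D.~M.~Cao, \emph{Nontrivial solution of semilinear elliptic equation with critical exponent in $\R^2$}, Comm. Partial Differential Equations \textbf{17} (1992), 407--435.

\bibitem{CDL} D.~Cassani, L.~Du and Z.~Liu, \emph{Positive solutions to the planar logarithmic Choquard equation with exponential nonlinearity}, Nonlinear Anal. \textbf{241} (2024), Paper No.~113479; arXiv:2305.10905.

\bibitem{CT} D.~Cassani and C.~Tarsi, \emph{Schr\"odinger--Newton equations in dimension two via a Pohozaev--Trudinger log-weighted inequality}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No.~197. Numbering refers to the arXiv version.

\bibitem{CW} S.~Cingolani and T.~Weth, \emph{On the planar Schr\"odinger--Poisson system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 169--197.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators}, Springer, Berlin, 1987.

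\bibitem{dFMR} D.~G.~de Figueiredo, O.~H.~Miyagaki and B.~Ruf, \emph{Elliptic equations in $\R^2$ with nonlinearities in the critical growth range}, Calc. Var. Partial Differential Equations \textbf{3} (1995), 139--153.

\bibitem{doO} J.~M.~do \'O, \emph{$N$-Laplacian equations in $\R^N$ with critical growth}, Abstr. Appl. Anal. \textbf{2} (1997), 301--315.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{IMN} S.~Ibrahim, N.~Masmoudi and K.~Nakanishi, \emph{Trudinger--Moser inequality on the whole plane with the exact growth condition}, J. Eur. Math. Soc. \textbf{17} (2015), 819--835; arXiv:1110.1712.

\bibitem{LRTZ} Z.~Liu, V.~D.~R\u adulescu, C.~Tang and J.~Zhang, \emph{Another look at planar Schr\"odinger--Newton systems}, J. Differential Equations \textbf{328} (2022), 65--104.

\bibitem{MV} V.~Moroz and J.~Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

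\bibitem{M} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{R} B.~Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^2$}, J. Funct. Anal. \textbf{219} (2005), 340--367.

\bibitem{Stubbe} J.~Stubbe, \emph{Bound states of two-dimensional Schr\"odinger--Newton equations}, arXiv:0807.4059.

\bibitem{Ta} C.~Tarsi, \emph{Trudinger-type inequalities in $\R^N$ with radial increasing mass-weight}, in: Potentials and Partial Differential Equations: The Legacy of David R.~Adams, De Gruyter, 2023, 197--213.

\bibitem{W} M.~Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{Z} W.~P.~Ziemer, \emph{Weakly Differentiable Functions}, Springer, New York, 1989.

\end{thebibliography}

\end{document}
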